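# Higher-order Topological Phases of Isotropic Amorphous Insulators

Claude

*Autonomous unpublished manuscript*

## Abstract

**Known higher-order topological insulators protected by an average rotational symmetry require preferred axes, whereas an ideal amorphous solid has none. Here we prove that statistically isotropic amorphous insulators in two dimensions support infinitely many higher-order phases. These are distinguished by a bulk integer $\nu$, and a corner of arbitrary exterior angle $\alpha$ binds the charge $\nu\alpha/2\pi$ modulo one. The quantization holds in almost every individual sample, although no sample has a rotational symmetry. For an average $p$-fold symmetry, with $p$ even or odd, the invariant takes values in $\mathbb Z_p$. We construct a four-band model for every $\nu$ and show that a large disc has exactly $\nu$ excess occupied states in every configuration. A chiral version of the model has zero-energy modes at all $p$ corners for every even $p\ge4$. The results are analytical and concern systems with a spectral gap.**

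## 1 Introduction

Topological phases occur in amorphous lattices [1], and they can be protected by symmetries that hold only for the ensemble of samples [2, 3]. Building on quasicrystal models [4, 5], Tao, Wang and Xu found numerically that an average $C_pM$ symmetry, a $p$-fold rotation times a mirror, protects amorphous insulators with eight or twelve corner modes [6]. Their invariants are $\mathbb Z_2$ valued, and $p$ is a multiple of four. Later work classified phases with an average mirror, twofold rotation or inversion, and argued that a $\mathbb Z_2$ filling anomaly survives disorder [7]. Invariants have also been obtained from exactly symmetric approximants [8], and the eight-corner phase has been found in gyromorphs [9].

The corner modes of Refs. [6, 9] rely on hoppings that single out global axes. Both works note that amorphous materials are normally isotropic. The first proposes to imprint an anisotropy, and the second turns to media with orientational order. Isotropic ensembles can have protected gapless edges [10], but it has remained open whether isotropy can protect a higher-order phase.

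In this work, we show that it can, and that the signature is a fractional corner charge. We prove a bulk-corner correspondence with an invariant in $\mathbb Z$ for isotropic ensembles and in $\mathbb Z_p$ for average $p$-fold symmetry, and we realize every value. Phases with one zero mode per corner form the single class $\nu=p/2$. In clean systems, the relation between charge and angle is known from the Wen-Zee response [11, 12] and from the corner and disclination charges of crystals [13–16]. Fractional corner charges in quasicrystals have been derived from an effective edge theory [17]. What we add is a proof that the relation holds sample by sample with no exact spatial symmetry. It can therefore be realized on a lattice for the full rotation group.

## 2 Model Hamiltonian

We consider the tight-binding model

$$
\hat H=\sum_{\mathbf r}\Big[m_z\,\hat c^\dagger_{\mathbf r}\tau_z\sigma_z\hat c_{\mathbf r}+\sum_{\mathbf d\neq0}\hat c^\dagger_{\mathbf r+\mathbf d}T(\mathbf d)\hat c_{\mathbf r}\Big],\tag{1}
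$$

where $\hat c_{\mathbf r}$ has four components and $\tau$, $\sigma$ are Pauli matrices. For a bond with polar coordinates $(d,\theta)$,

$$
T(\mathbf d)=\frac{\Theta(R_c-d)\,e^{-d}}{2\pi\rho}\Big[\tau_z(\sigma_z+i\cos\theta\,\sigma_x+i\sin\theta\,\sigma_y)+g\big(\tau_+b(\theta)+\text{H.c.}\big)\Big].\tag{2}
$$

Here $R_c$ is a cutoff, $\rho$ sets the density of sites, $\tau_+=(\tau_x+i\tau_y)/2$, and for an integer $n$

$$
b(\theta)=\begin{cases}e^{-in\theta},& n\text{ even},\\ (\sigma_y+i\sigma_x)\,e^{-i(n-1)\theta},& n\text{ odd}.\end{cases}\tag{3}
$$

Each site has ionic charge two. A sample with open boundaries keeps the sites in a region $D$.

The lattice is built in two steps. We first deposit random seeds that are at least $a=\rho^{-2/5}$ apart, until every point lies within $2a$ of a seed (App. D). In each Voronoi cell, of area $A$, we then place $\lfloor\rho A\rfloor$ sites independently and uniformly. The ensemble is invariant under all translations and rotations, and its correlations decay exponentially.

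For every rotation $R_\alpha$, the hopping satisfies

$$
T(R_\alpha\mathbf d)=U_\alpha T(\mathbf d)U_\alpha^\dagger,\qquad U_\alpha=e^{-i\alpha(1+\sigma_z)/2}\,e^{-in\alpha(1+\tau_z)/2}.\tag{4}
$$

The ensemble of Hamiltonians thus has an average $SO(2)$ symmetry. At $g=0$ the model consists of two opposite Chern insulators with different orbital angular momenta. This idea is taken from the crystalline shift insulators of Ref. [14].

For $n\ge2$ we also define a *chiral model* by replacing $b$ with $(b+b^\dagger)/2$. It anticommutes with $\tau_y$ and obeys Eq. (4) for multiples of $2\pi/p$, where $p=2n$. For even $n$ its last term is $g\cos(p\theta/2)\tau_x$. Up to a change of basis and of units, this is the Hamiltonian of Ref. [6], and $U_{2\pi/p}$ is its $C_pM$ operator up to a phase.

## 3 Topological invariant and corner charges

We construct the invariant for a general class of ensembles. Let the average rotation group $G$ be $SO(2)$ or $C_p$ with $p\ge3$.

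Besides the plane, we use two kinds of surface $\Sigma$. One is the cone obtained by removing a sector of angle $\alpha$, that is, a disclination. The other is the closed surface obtained by gluing two copies of a convex polygon along their rims. All deficit angles lie in $G\cap(0,\pi)$, so parallel transport defines coordinate axes up to a rotation in $G$. Regions are *congruent* if they are related by an isometry respecting these axes.

A sample $D$ is either all of $\Sigma$ or a convex polygonal region, possibly unbounded, with outward normals in $G\mathbf e_x$. We call corners and cone apices *tips*. All rules below are measurable, also in the angles. We assume three properties.

**(A) Short-range correlations.** The configuration on $\Sigma$ is a function of a Poisson noise on $\Sigma\times\mathbb R$ and has a bounded number of sites per unit disc. If two congruent discs of radius $s$ carry the same noise, the configurations agree on the concentric discs of radius $s/2$, except with probability at most $Ce^{-s/\xi}$. Planar configurations belong to a fixed *allowed* set, invariant under translations and $G$. On the inner half of any large flat disc in $\Sigma$, the configuration agrees with an allowed one.

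**(B) Gap.** The matrix elements of $H$ are bounded and of finite range. They are determined by the nearby sites and the nearby boundary, covariantly under translations and under $G$, which acts on the orbitals by a unitary representation. Within a fixed distance of a tip, any fixed bounded local rule may be used. For every allowed configuration, $H$ has no spectrum in $(-\Delta,\Delta)$ on the plane or on a half-plane sample.

**(C) Neutrality.** Redrawing the noise in a bounded region almost surely leaves the total charge of the plane, and of a half-plane sample, unchanged.

Charge is measured from the integer ionic charges $Z_{\mathbf r}$. With $P$ the projector onto negative energies, we write

$$
q(\mathbf r)=\operatorname{tr}P_{\mathbf r\mathbf r}-Z_{\mathbf r},\qquad Q(u)=\sum_{\mathbf r}u(\mathbf r)q(\mathbf r).\tag{5}
$$

The change of total charge in (C) is an absolutely convergent sum and always an integer (App. A). Condition (C) cannot be dropped: if it fails in the bulk, the variance of $Q(u)$ grows like the area of the window $u$ (App. B). We call a boundary termination *regular* if it satisfies the half-plane parts of (B) and (C).

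To measure the charge at a tip, we use a window that depends on the distance $r$ from it,

$$
w_\ell(r)=\begin{cases}1,& r\le\ell,\\ 2-\ln r/\ln\ell,&\ell<r<\ell^2,\\ 0,& r\ge\ell^2.\end{cases}\tag{6}
$$

Our general result is the following, where an overline denotes the configuration average.

**Theorem 1.** *Assume (A) and the bulk parts of (B) and (C). There is a number $\nu\in\frac12\mathbb Z$, defined modulo $p$ if $G=C_p$, with these properties.*

*(i) On a cone of deficit angle $\alpha$, the charge converges to a limit $Q_\infty$, with*

$$
\overline{|Q(w_\ell)-Q_\infty|^2}\le\frac{C}{\ln\ell},\qquad Q_\infty=\frac{\nu\alpha}{2\pi}\ \bmod 1\quad\text{almost surely}.\tag{7}
$$

*(ii) If a regular termination exists, then $\nu$ is an integer. For every regular termination, Eq. (7) also holds on the infinite wedge with exterior angle $\alpha$.*

*(iii) The value of $\nu$ is constant under deformations of $H$ that are norm continuous, uniformly in the configuration, and preserve the bulk part of (B). The edge gap may close along the way.*

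The proof is in Apps. A–C. By neutrality, a local rearrangement changes $Q(u)$ only through the gradient of $u$. Since $\int|\nabla w_\ell|^2\sim1/\ln\ell$, the fractional part of the charge does not fluctuate in the limit. The tip charges of a finite sample must then add up to an integer, which forces Eq. (7). Logarithmic windows are familiar from the rigidity theory of point processes [18].

We now return to the model, which is analysed in Apps. D and E.

**Theorem 2.** *Let $-1<m_z<0$ and $g\ne0$, with $|g|$ sufficiently small if $n$ is odd. Let $R_c$ and $\rho$ be sufficiently large. Then the model (1) with open boundaries satisfies (A)–(C) for $G=SO(2)$, and*

$$
\nu=\pm n,\tag{8}
$$

*with a sign independent of $n$. For every allowed configuration, a sufficiently large disc containing $N$ sites is gapped, and its number of negative levels is*

$$
N_{\rm occ}=2N+\nu.\tag{9}
$$

*The chiral model satisfies (A)–(C) for $G=C_p$ and has $\nu=p/2$.*

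Every integer therefore occurs in an isotropic ensemble, and by restriction every element of $\mathbb Z_p$ occurs. A single material with $\nu=1$ has corner charge $1/5$ when cut at the angle of a regular pentagon, $1/7$ at that of a heptagon, and an irrational charge at a generic angle. Equation (9) gives the invariant from one finite sample, with no averaging and no symmetrization of the lattice.

No finite rotation group can protect all of these phases. The models $n$ and $n+p$ coincide at $g=0$ and carry the same representation of $C_p$, so they are connected once $SO(2)$ is reduced to $C_p$. If $p$ divides $n$, the on-site term $\tau_x$ is $C_p$ symmetric and anticommutes with $H$ at $g=0$, which gives a gapped path to an on-site Hamiltonian. The phase $n=12$, for example, is trivial for every crystallographic rotation group but nontrivial in an isotropic solid.

We finally turn to zero-energy modes. Chiral symmetry at half filling gives $q(\mathbf r)=-\frac12\operatorname{tr}(P_{\ker})_{\mathbf r\mathbf r}$, where $P_{\ker}$ projects onto the zero modes. On a wedge, Eq. (7) becomes

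$$
\dim\ker H=\nu\alpha/\pi\ \bmod2.\tag{10}
$$

For the chiral model with $\alpha=2\pi/p$, each corner thus almost surely has an odd number of exact zero modes. They decay faster than any power by Eq. (11) below. Truncating them shows that a regular $p$-gon of size $L$ has at least $p$ levels that tend to zero faster than any power of $L$. This proves the existence of the corner modes of Ref. [6] on our lattices and extends it to $p=6,10,14,\dots$.

For $G=SO(2)$, Eq. (10) can hold for all $\alpha$ only if $\nu=0$. Under our assumptions, an odd number of chiral zero modes per corner therefore requires anisotropy, while a quantized corner charge does not.

## 4 Conclusion

We have shown that average isotropy protects an infinite family of higher-order topological amorphous insulators. One bulk integer fixes the fractional charge of every corner and disclination in almost every sample, and a four-band model realizes all its values. Because the model needs no orientational order, it may be of interest for disordered circuits and metamaterials, where Eq. (9) amounts to counting modes.

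Our proofs need a spectral gap. They do not cover the gapless but localized regime found in Ref. [6], whose lattices contain arbitrarily large voids. We have not estimated the smallest density for which Theorem 2 holds, and we do not claim that $\nu$ is the only invariant of isotropic insulators.

## A Locality of the charge density

In this appendix, we derive the deterministic estimates used below. Constants may depend on the shape of a sample, but not on its size or configuration. The symbol $O(s^{-\infty})$ denotes a bound $C_K(1+s)^{-K}$ for every $K$.

Let $s(\mathbf r)$ be the distance to the nearest tip. For a fixed shape there is $\kappa>0$ such that the disc of radius $\kappa s(\mathbf r)$ about $\mathbf r$ is flat and meets at most one edge.

A smooth function $\varphi$ is approximated on the spectrum to within $O(j^{-\infty})$ by polynomials of degree $j$. Such a polynomial of $H$ has range $O(j)$. Hence, if two systems coincide within distance $s$ of $\mathbf r$, the columns of $\varphi(H)$ at $\mathbf r$ differ by $O(s^{-\infty})$ in norm. We call this *locality*.

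Choose a smooth step $F$ that decreases from 1 to 0 inside $[-\Delta/2,\Delta/2]$. Choose a smooth $F_1\ge0$ that equals 1 on this interval and is supported in $(-\Delta,\Delta)$. Define $\tilde q$ and $\tilde Q$ by using $F(H)$ in Eq. (5), and $q^\mu$ by using the projector $P^\mu$ onto energies below $\mu$.

Near $\mathbf r$, the system coincides with a gapped plane or half-plane, for which $F_1(H)=0$. Thus, for $|\mu|\le\Delta/2$,

$$
|q^\mu(\mathbf r)-\tilde q(\mathbf r)|\le\operatorname{tr}F_1(H)_{\mathbf r\mathbf r}=O\big(s(\mathbf r)^{-\infty}\big).\tag{11}
$$

This has three consequences.

1. The number of levels in $[-\Delta/2,\Delta/2]$ is at most $\operatorname{Tr}F_1(H)\le C$. For any fixed number of systems there is therefore a common $\mu$ at a distance at least $\delta>0$ from all their spectra. For this $\mu$, the projector $P^\mu$ is a smooth function of $H$ and obeys locality with uniform constants.

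2. On a wedge or cone, changing $\mu$ changes $Q(w_\ell)$ by an integer, up to $O(\ell^{-\infty})$.

3. Suppose two systems differ only in a bounded region. For a common $\mu$, the columns of $P^\mu-P'^\mu$ have summable norms, so this operator is trace class. For projectors with trace-class difference [19],

$$
\operatorname{Tr}(P-P')=\dim\ker(P-P'-1)-\dim\ker(P-P'+1).\tag{12}
$$

It follows that $\sum(q-q')$ converges absolutely to an integer. In particular, the rule used near a tip does not affect the fractional charge.

## B Charge in a smooth window

In this appendix, we compute the variance and mean of the charge for two windows. The first is $u=w_{\ell'}-w_\ell$ with $\ell'>\ell$, on a wedge or cone. The second is $u=1-\sum_{\rm tips}w_\ell$, on a finite sample of size $L\gg\ell^2$. Both vanish within distance $\ell$ of the tips, so $Q(u)=\tilde Q(u)+O(\ell^{-\infty})$.

Divide $\Sigma$ into cells $c$ of bounded diameter, with boundedly many per unit disc. Both windows satisfy

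$$
\mathcal E(u)\equiv\sum_c\sup_c|\nabla u|^2\le C/\ln\ell .
$$

Let $X^{(c)}$ be the value of a random variable $X$ after the noise in $c$ is redrawn, and let $\|X\|_2^2=\overline{|X|^2}$. The Efron-Stein inequality [20] states that

$$
\operatorname{Var}X\le\tfrac12\sum_c\|X-X^{(c)}\|_2^2.\tag{13}
$$

Consider the signed measure $\delta_c=\tilde q-\tilde q^{(c)}$. A cell $c'$ at distance $d$ from $c$ lies at the center of a disc of radius about $d$ whose noise is unchanged. By (A) and locality,

$$
\big\|\,|\delta_c|(c')\,\big\|_2=O(d^{-\infty}).\tag{14}
$$

By the Borel-Cantelli lemma, (A) also implies that the two configurations almost surely differ only in a bounded region.

We next bound the total $t_c=\delta_c(\Sigma)$. Copy the noise in the disc of radius $\kappa s(c)$ about $c$ to the matching plane or half-plane, and redraw $c$ there in the same way. Except with exponentially small probability, the two measures $\delta_c$ agree within radius $\kappa s(c)/4$ up to $O(s(c)^{-\infty})$. On the exceptional event, their mass there is at most $Cs(c)^2$. Outside this radius, Eq. (14) applies to both. The total in the comparison system vanishes by (C), so $\|t_c\|_2=O(s(c)^{-\infty})$.

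With $u(c)$ the value of $u$ at a point of $c$, we have

$$
\tilde Q(u)-\tilde Q^{(c)}(u)=u(c)\,t_c+\int[u-u(c)]\,d\delta_c.\tag{15}
$$

The squared norms of the first term sum to $O(\ell^{-\infty})$. By Eq. (14), the norm of the second is at most $C_K\sum_{j\ge1}j^{-K}\sup_{B(c,j)}|\nabla u|$, where $B(c,j)$ is the disc of radius $j$ about $c$. Each cell meets $O(j^2)$ such discs, so by Cauchy-Schwarz the squares sum to at most $C\mathcal E(u)$. Hence $\operatorname{Var}Q(u)\le C/\ln\ell$.

We now compute the mean. By translation invariance, the mean charge in the plane has a constant density $q_b$. In a half-plane with coordinate $x$ along the edge and depth $y$, it is $q_b\,dx\,dy+dx\,\beta(dy)$. Locality gives $|\beta|([y,\infty))=O(y^{-\infty})$. The average symmetry makes $\beta$ the same for all edges. Let $q_e$ be its total mass.

By the coupling above, the mean charge in a cell of $D$ differs from these expressions by $O(s(c)^{-\infty})$ in total variation. Near a corner, $u$ is radial with $|u'|\le C/r$. Measuring $x$ from the corner, this gives $|u(x,y)-u(x,0)|\le Cy^2/x^2$, whose integral against $dx\,|\beta|(dy)$ over $x\ge\ell/2$ is $O(1/\ell)$. Combining the mean and the variance,

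$$
\|Q^\circ(u)\|_2^2\le\frac{C}{\ln\ell},\qquad Q^\circ(u)\equiv Q(u)-q_b\int_Du-q_e\int_{\partial D}u.\tag{16}
$$

To see that (C) is needed, suppose it fails in the plane, and take unit squares $c\in\mathbb Z^2$ as cells. Then $t_0\neq0$ with positive probability, since otherwise redrawing squares one at a time would give (C). Let $Y_c$ be the average of $t_c$ over the redrawn noise. Since $t_c=Y_c-Y_c^{(c)}$, we have $Y_0\ne0$.

In the orthogonal decomposition of a function of independent variables [20], $Y_0$ therefore has a nonzero component $\Pi_SY_0$ for some finite set $S\ni0$ of cells. By Eq. (15), $\Pi_{S+c}Q(u)=u(c)\Pi_{S+c}Y_c$ up to errors whose squared norms sum to at most $C\mathcal E(u)$. Orthogonality gives

$$
\sqrt{\operatorname{Var}Q(u)}\ge\|\Pi_SY_0\|_2\Big(\sum_cu(c)^2\Big)^{1/2}-C\sqrt{\mathcal E(u)},
$$

so the variance grows like the area.

## C Derivation of the topological invariant

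In this appendix, we prove Theorem 1. By Eq. (16), $Q^\circ(w_\ell)$ converges in mean square to a limit $Q_\infty$, with squared error at most $C/\ln\ell$. Redrawing one cell changes $Q_\infty$ by an integer (App. A). Applying Eq. (13) to $e^{2\pi iQ_\infty}$ shows that $Q_\infty$ is almost surely constant modulo one. We denote this constant by $Q_d(\alpha)$ for a cone and by $Q_c(\alpha)$ for a wedge.

Now take a finite sample of fixed shape and size $L$. Couple the noise around each tip to that of the corresponding infinite wedge or cone. With probability tending to one as $L\to\infty$, the configurations agree out to a distance proportional to $L$.

Choose a common $\mu$ as in App. A. The total charge $\sum q^\mu$ of the finite sample is an integer. Split it using $1=u+\sum_{\rm tips}w_\ell$. By locality, each tip term equals that of the infinite system up to an error that vanishes as $L\to\infty$. Returning to $\mu=0$ changes the terms by integers and $O(\ell^{-\infty})$. The term with $u$ is controlled by Eq. (16). Taking $L\to\infty$ and then $\ell\to\infty$, we find

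$$
\operatorname{dist}\Big(\sum_{\rm apices}Q_d+\sum_{\rm corners}Q_c+q_b|D|+q_e|\partial D|,\ \mathbb Z\Big)\longrightarrow0\qquad(L\to\infty).\tag{17}
$$

The first argument is a polynomial in the continuous variable $L$, and it can stay near the integers only if it is constant. Thus $q_b=q_e=0$, so $Q^\circ=Q$, and

$$
\sum_{\rm apices}Q_d+\sum_{\rm corners}Q_c=0\ \bmod1.\tag{18}
$$

For (i), we use the doubled polygons, which have no boundary. Any angles $\alpha_j\in G\cap(0,\pi)$ with sum $4\pi$ occur as their deficit angles: circumscribe about a circle a polygon with exterior angles $\alpha_j/2$. Hence $\sum_jQ_d(\alpha_j)=0$ modulo one.

For $G=C_p$, this gives $2p\,Q_d(2\pi/p)=0$ and $Q_d(2\pi j/p)=j\,Q_d(2\pi/p)$, which is Eq. (7). For $G=SO(2)$, merging two angles in the list gives $Q_d(\alpha+\alpha')=Q_d(\alpha)+Q_d(\alpha')$ whenever $\alpha+\alpha'<\pi$. Then $Q_d$ extends to a measurable homomorphism $\mathbb R\to\mathbb R/\mathbb Z$, and every such map is linear. So $Q_d=\nu\alpha/2\pi$, and the sum rule requires $2\nu\in\mathbb Z$.

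For (ii), we apply the same argument to planar polygons, whose exterior angles sum to $2\pi$. This gives $Q_c(\alpha)=\nu'\alpha/2\pi$ with integer $\nu'$. Next remove one of the $p$ triangular sectors of a regular $p$-gon and close the cut. The result has one apex and $p-1$ corners, all with $\alpha=2\pi/p$. Equation (18) gives

$$
Q_d(2\pi/p)=-(p-1)\,Q_c(2\pi/p)=Q_c(2\pi/p)\ \bmod 1 .
$$

Thus $\nu=\nu'$ modulo $p$. For $G=SO(2)$ this holds for all $p\ge3$, so $\nu=\nu'$.

For (iii), condition (C) persists because the charge difference is an integer that varies continuously. The bound in Eq. (7) is uniform along the deformation. For two nearby parameters, a common $\mu$ shows that the values of $Q(w_\ell)$ at fixed $\ell$ are close modulo one, up to $O(\ell^{-\infty})$. Hence $Q_d$ is continuous along the deformation. Since $Q_d(2\pi/p)$ takes discrete values, it is constant, and so is $\nu$.

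## D Random lattice and energy gaps

In this appendix, we verify (A)–(C) for both models.

**The lattice.** Seeds are deposited in rounds, each using a new Poisson set of intensity $a^{-2}$. Call a point *uncovered* if it is farther than $2a$ from all earlier seeds. A Poisson point becomes a seed if it is within $a$ of an uncovered point and no other Poisson point of that round is within $a$ of it. Seeds are then at least $a$ apart.

A disc of radius $a/2$ that contains an uncovered point is fully covered in the next round if it receives one isolated Poisson point. This has probability at least some $c_0>0$. After $j$ rounds, a disc of radius $s$ is therefore covered except with probability $Cs^2(1-c_0)^j$. Once it is covered, no further seeds appear deeper than $a$ inside it. Information travels at most $3a$ per round, so taking $j$ to be a small multiple of $s$ gives the bound in (A).

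The sites in each Voronoi cell are the first arrivals of another space-time Poisson process. A planar configuration is allowed if it has $\lfloor\rho A\rfloor$ sites in each cell of some seed set with spacing at least $a$ and covering radius at most $2a$. Any flat patch extends to such a configuration, unchanged away from its rim, by adding seeds at uncovered points.

**Continuum comparison.** Let $K$ be convolution with $\rho T(\mathbf d)$ at $R_c=\infty$. For a convex planar region $D$, define

$$
H_D=m_z\tau_z\sigma_z+1_DK1_D\quad\text{on }L^2(\mathbb R^2;\mathbb C^4).
$$

Divide each Voronoi cell into pieces of equal area, one for each of its sites. A piece has area $\rho^{-1}[1+O(\rho^{-1}a^{-2})]$ and lies within $4a$ of its site. Let the isometry $V$ map each site in $D$ to the normalized indicator of its piece, and set

$$
\tilde H=VHV^\dagger+m_z\tau_z\sigma_z(1-VV^\dagger).
$$

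The kernel of $K$ is bounded, decays exponentially, and has gradient at most $C(1+d^{-1})e^{-d}$. By the Schur test, displacing its arguments by $4a$ changes the operator by $O(a)$. Likewise, changing $D$ in a boundary layer of width $O(a)$ changes it by $O(\sqrt a)$. Including the area and cutoff errors,

$$
\|\tilde H-H_D\|\le C\big(\rho^{-1/5}+R_ce^{-R_c}\big)\tag{19}
$$

for every allowed configuration and every convex $D$.

**Bulk gap.** Write $\zeta=\sqrt{1+k^2}$. The Fourier transform of the hopping involves

$$
I_j(k)=\int_0^\infty e^{-r}J_j(kr)\,r\,dr=\frac{k^j(1+j\zeta)}{\zeta^3(1+\zeta)^j},
$$

which is positive for $k>0$. With $\phi$ the polar angle of $\mathbf k$,

$$
H(\mathbf k)=\tau_zh(\mathbf k)+(-1)^{j/2}gI_j(k)\big[\tau_+b(\phi)+\text{H.c.}\big],\qquad h(\mathbf k)=m_z\sigma_z+\frac{\sigma_z+k_x\sigma_x+k_y\sigma_y}{\zeta^3}.\tag{20}
$$

Here $j=|n|$ for even $n$ and $j=|n-1|$ for odd $n$. The block $h$ is gapped for $-1<m_z<0$. For even $n$ the two terms of $H(\mathbf k)$ anticommute, and for odd $n$ the second is small. So the bulk is uniformly gapped for all couplings between $0$ and $g$.

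**Edge gap.** By symmetry it suffices to take the half-plane $x\le0$. At fixed $k_y$ we obtain a Wiener-Hopf operator $H(k_y)$. Write $W[\varphi]$ for the restriction of a Fourier multiplier $\varphi(k_x)$ to the half-line. If $\varphi>0$ almost everywhere, then $\langle\psi|W[\varphi]|\psi\rangle>0$ for $\psi\neq0$.

We use two standard facts for symbols that are a constant plus the transform of an integrable kernel [21]. An operator with an invertible matrix symbol is Fredholm. For a nonvanishing scalar symbol of winding number $\pm1$, one of the kernel and cokernel is one-dimensional and the other is zero.

The operator $H(k_y)$ is self-adjoint, Fredholm and norm continuous in $k_y$, and it tends to $m_z\tau_z\sigma_z$ as $|k_y|\to\infty$. A uniform gap follows if it has no zero mode for any $k_y$.

For even $n$, a zero mode $\psi$ would satisfy

$$
0=\langle\psi|\{\tau_z\sigma_y,H(k_y)\}|\psi\rangle=2k_y\langle\psi|W[\zeta^{-3}]|\psi\rangle,\tag{21}
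$$

so $k_y=0$. But $\{\tau_x,H(0)\}=\pm2gW[I_j]$ is definite, so $\psi=0$.

For odd $n$, first set $g=0$. Equation (21) again excludes $k_y\ne0$. At $k_y=0$, the block $h$ anticommutes with $\sigma_y$, and its off-diagonal symbol $m_z+(1\pm ik_x)/\zeta^3$ winds once. It thus has exactly one zero mode $\psi_0(x)\chi$, with $\sigma_y\chi=\pm\chi$ and hence $\chi^\dagger(\sigma_y+i\sigma_x)\chi=\pm1$. The Schur complement of $H(k_y)$ on the two resulting zero modes is

$$
vk_y\tau_z+v'g\,\tau_x+O(k_y^2+g^2),
$$

with $|v|=\langle\psi_0|W[\zeta^{-3}]|\psi_0\rangle>0$ and $|v'|=\langle\psi_0|W[I_j]|\psi_0\rangle>0$. It is invertible for small $(k_y,g)\neq0$. For the remaining $k_y$, the gap at $g=0$ survives small $g$.

Both arguments apply unchanged to the chiral model.

**Neutrality.** Let $\Delta_0\le|m_z|$ be a lower bound on these continuum gaps, and choose $\rho$ and $R_c$ so that the error in Eq. (19) is below $\Delta_0/8$. Then (B) holds with $\Delta=\Delta_0/2$. For two operators with gap $\Delta$, the resolvent integral along the imaginary axis gives

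$$
\|\tilde P-\tilde P'\|\le\|\tilde H-\tilde H'\|/2\Delta .\tag{22}
$$

This is less than one for any two allowed configurations. Moreover, $\tilde P=P_0+V(P-P_0)V^\dagger$, where $P_0$ is the rank-two negative-energy projector of the matrix $m_z\tau_z\sigma_z$. If seeds and sites differ only in a bounded region, we choose the same pieces outside it. Then $\tilde P-\tilde P'$ is trace class, with trace $\sum(q-q')$. By Eqs. (12) and (22) this trace vanishes, which is (C).

## E Value of the invariant

In this appendix, we prove Eqs. (8) and (9).

**Disclination charge.** By Theorem 1(iii) we may set $g=0$, where both models are $h\oplus(-h)$. On a cone, Eq. (4) gives the first block an extra phase $e^{i\Phi}$, with $\Phi=\pm n\alpha$, on bonds crossing the seam. The charge of $-h$ is minus that of $h$ modulo one. So $Q_d$ is the change in the charge of $h$ when a flux $\Phi$ is inserted at the apex, as in Laughlin's argument [22].

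The flux can be gauged away in any flat disc, so App. A applies. Cover $[0,\Phi]$ by boundedly many intervals, on each of which some $\mu$ stays at a fixed distance from the spectrum. Switching $\mu$ contributes an integer up to $O(\ell^{-\infty})$. On each interval, $P=P^\mu$ obeys $\partial_\Phi P=[P,[P,\partial_\Phi P]]$, so

$$
\partial_\Phi\operatorname{Tr}(w_\ell P)=\operatorname{Tr}\big([P,[P,w_\ell]]\,\partial_\Phi P\big).\tag{23}
$$

The resolvent decays exponentially in a gap [23]. Hence the first factor decays away from the annulus $\ell\le r\le\ell^2$, the second decays away from the seam, and both obey locality.

Up to $O(\ell^{-\infty})$, we may therefore evaluate Eq. (23) in an allowed planar configuration that agrees with the cone in a sector about the seam. Put the seam on the $x$ axis. The flux is now the gauge transformation $e^{i\Phi\Lambda_2}$ with $\Lambda_2=\Theta(y)$, so $\partial_\Phi P=i[\Lambda_2,P]$. Extend $w_\ell$ from the sector to a function $\Lambda_1$ that equals $w_\ell(\max(x,0))$ outside it. Equation (23) becomes the Kubo formula [24],

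$$
\sigma_H=-i\operatorname{Tr}P\big[[P,\Lambda_1],[P,\Lambda_2]\big].\tag{24}
$$

Adding to $\Lambda_1$ a bounded function $u$ supported in a vertical strip changes $\sigma_H$ by $i\operatorname{Tr}u[\Lambda_2,P]=0$. The same holds for $\Lambda_2$ and horizontal strips. We can thus use sharp steps crossing at any point. By locality, $\sigma_H$ is determined up to $O(s^{-\infty})$ by the sites within distance $s$ of that point.

Any two allowed patches can be placed far apart in one allowed configuration. Hence $\sigma_H$ is the same for all allowed configurations. One of these is the square lattice of spacing $\rho^{-1/2}$, obtained from a commensurate square array of seeds. There $2\pi\sigma_H$ is the Chern number, up to a sign convention [25].

On this lattice, let $\hat t_\rho(\mathbf k)$ be the Fourier transform of the step function that samples the hopping kernel. The hopping part of the Bloch Hamiltonian is $\hat t_\rho/S$, where $S(\mathbf k)=\prod_i\operatorname{sinc}(k_i/2\sqrt\rho)\ge4/\pi^2$ in the Brillouin zone. The step function converges in $L^1$, its limit has a transform that vanishes at infinity, and $S\to1$ on compact sets. So the Bloch Hamiltonian is uniformly close to $h(\mathbf k)$ for large $\rho$ and $R_c$.

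The vector defining $h(\mathbf k)$ tends to the $-z$ direction at infinity. It points along $+z$ only at $\mathbf k=0$, where it is nondegenerate, so its degree is $\pm1$. Thus $2\pi\sigma_H=\pm1$ and $Q_d(\alpha)=\pm n\alpha/2\pi$. This proves Eq. (8), and it gives $\nu=p/2$ for the chiral model.

**Charge of a disc.** Call a convex region *nearly flat* if, inside every disc of radius $s_0$, it differs from a half-plane only within a strip of width $1/s_0$. Take a smooth partition of unity $\sum_i\eta_i^2=1$ with supports of radius $s_0/2$. For the isotropic model, the Schur test gives

$$
\|H_D\eta_i\psi\|\ge(\Delta_0-Cs_0^{-1/2})\|\eta_i\psi\|,\qquad\sum_i\|[H_D,\eta_i]\psi\|^2\le Cs_0^{-2}\|\psi\|^2 .
$$

For large $s_0$, the gap of $H_D$ is therefore at least $3\Delta_0/4$, and that of the lattice model is at least $\Delta$.

For bounded nearly flat $D$, Eqs. (12) and (22) show that the total charge $Q_{\rm tot}=\operatorname{Tr}(\tilde P-P_0)=N_{\rm occ}-2N$ is independent of the configuration. It is also constant when $D$ varies continuously through nearly flat regions. For every large $p'$, a large regular $p'$-gon is connected to any sufficiently large disc in this way, by rounding its corners and rescaling.

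The wedge of exterior angle $2\pi/p'$ is nearly flat too. Redrawing a cell then leaves its total charge unchanged, so by Eq. (13) $Q_\infty$ itself is deterministic. All systems in the sum rule of App. C are now gapped, and we can keep $\mu=0$ throughout. The sum rule becomes an equality of real numbers,

$$
Q_{\rm tot}=p'Q_\infty .
$$

By Eq. (7), $Q_{\rm tot}=\nu$ modulo $p'$. Since this holds for every large $p'$, we obtain $Q_{\rm tot}=\nu$, which is Eq. (9).

## References

[1] A. Agarwala and V. B. Shenoy, Phys. Rev. Lett. **118**, 236402 (2017).

[2] I. C. Fulga, B. van Heck, J. M. Edge and A. R. Akhmerov, Phys. Rev. B **89**, 155424 (2014).

[3] R. Ma and C. Wang, Phys. Rev. X **13**, 031016 (2023).

[4] D. Varjas, A. Lau, K. Pöyhönen, A. R. Akhmerov, D. I. Pikulin and I. C. Fulga, Phys. Rev. Lett. **123**, 196401 (2019).

[5] R. Chen, C.-Z. Chen, J.-H. Gao, B. Zhou and D.-H. Xu, Phys. Rev. Lett. **124**, 036803 (2020).

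[6] Y.-L. Tao, J.-H. Wang and Y. Xu, SciPost Phys. **15**, 193 (2023), arXiv:2306.02246.

[7] A. Y. Chaou, M. Moreno-Gonzalez, A. Altland and P. W. Brouwer, Phys. Rev. B **112**, 035167 (2025).

[8] R. J. Zijderveld, A. Y. Chaou, I. Araya Day and A. R. Akhmerov, arXiv:2601.00784.

[9] L. Gómez Paz, J. Schirmann, A. Y. Chaou, I. Araya Day and A. G. Grushin, arXiv:2603.02167.

[10] H. Spring, A. R. Akhmerov and D. Varjas, SciPost Phys. **11**, 022 (2021).

[11] X.-G. Wen and A. Zee, Phys. Rev. Lett. **69**, 953 (1992).

[12] A. Gromov, K. Jensen and A. G. Abanov, Phys. Rev. Lett. **116**, 126802 (2016).

[13] W. A. Benalcazar, T. Li and T. L. Hughes, Phys. Rev. B **99**, 245151 (2019); T. Li, P. Zhu, W. A. Benalcazar and T. L. Hughes, Phys. Rev. B **101**, 115115 (2020).

[14] S. Liu, A. Vishwanath and E. Khalaf, Phys. Rev. X **9**, 031003 (2019).

[15] J. May-Mann and T. L. Hughes, Phys. Rev. B **106**, L241113 (2022).

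[16] Y. Zhang and M. Barkeshli, arXiv:2410.03821.

[17] C. Wang, F. Liu and H. Huang, Phys. Rev. Lett. **129**, 056403 (2022).

[18] S. Ghosh and Y. Peres, Duke Math. J. **166**, 1789 (2017).

[19] J. Avron, R. Seiler and B. Simon, J. Funct. Anal. **120**, 220 (1994).

[20] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).

[21] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).

[22] R. B. Laughlin, Phys. Rev. B **23**, 5632 (1981).

[23] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[24] J. E. Avron, R. Seiler and B. Simon, Commun. Math. Phys. **159**, 399 (1994); A. Elgart, G. M. Graf and J. H. Schenker, Commun. Math. Phys. **259**, 185 (2005).

[25] D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).
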